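\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fc}{\mathfrak{c}}
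\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\sEnd}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DS}{DS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\title{Generalized principal bundles and the Killing form}
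\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that perfect complexes with a Lie bracket whose Killing form is non-degenerate form a $2$-shifted symplectic derived Artin stack, characterize this stack by a universal property, and determine its points and local structure. This gives a uniform notion of generalized principal bundle. Up to \'etale maps, it recovers oriented, twisted, quadratic, symplectic and spin complexes, and it contains two new families coming from the Lie superalgebras $G(3)$ and $F(4)$. As an application, we prove a local splitting theorem for all $2$-shifted symplectic stacks and deduce that none of them provides singular principal bundles for an exceptional group. This answers a question of Kuhn.
\end{abstract}

We work over the complex numbers. Let $X$ be a scheme or a derived stack, and let $D(X)$ be its triangulated category of perfect complexes.

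\begin{definition}\label{def:lie}
A \emph{Lie complex} on $X$ is an object $L\in D(X)$ with a morphism $[\,,]:\Lambda^2L\to L$ that satisfies the Jacobi identity in $D(X)$. It is \emph{semisimple} if the Killing form $\kappa(x,y)=\tr(\ad_x\ad_y)$ induces an isomorphism $\kappa^\flat:L\to L^\vee$.
\end{definition}

A semisimple Lie complex that is a vector bundle with fiber $\fg$ amounts to a principal $\Aut(\fg)$-bundle. To compare this with other ways of generalizing principal bundles, write $\ell_{\cX}:=\bT_{\cX}[-1]$ for the shifted tangent complex of a derived Artin stack $\cX$.

\begin{definition}\label{def:enl}
The stack $\cX$ is \emph{self-dual} if there exists an isomorphism $\ell_{\cX}\simeq\ell_{\cX}^\vee$. For a reductive group $G$, a \emph{self-dual enlargement} of $BG$ is an open immersion of $BG$ into a self-dual stack.
\end{definition}

Every $2$-shifted symplectic stack is self-dual, and the basic example of an enlargement is $B\GL_n\subset\Perf$. Kuhn \cite[\S 1.2]{Ku} lists analogous notions of ``complex with structure group $G$'' for $G=\SL$, $\PGL$, $\OO$, $\SO$, $\Sp$ and $\Spin$, the last being the subject of his paper. All of them give self-dual enlargements, but each is defined separately. He asks the following.

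\begin{question}\label{que}
Does every reductive group have a theory of generalized principal bundles, and can these theories be defined in a uniform way?
\end{question}

We answer Question \ref{que} for self-dual enlargements, up to isogeny. Definition \ref{def:lie} is the uniform notion, and it governs the boundary of $BG$ in every self-dual enlargement. It gives singular bundles in all classical types. In the types $G_2,F_4,E_6,E_7,E_8$ no self-dual enlargement does.

\tableofcontents

\section{Introduction}

\subsection{Main Results}

Let $\cL$ be the derived stack of homotopy coherent Lie algebras whose underlying complex is perfect and whose Killing form is non-degenerate (Definition \ref{def:L}). The coherence turns out to be automatic: over any base, isomorphism classes of maps to $\cL$ are isomorphism classes of semisimple Lie complexes (Theorem \ref{thm:lift}).

On any Artin stack $\cX$ the Atiyah class gives $\ell_{\cX}$ a bracket. We call $\cX$ \emph{semisimple} if the Killing form of this bracket is non-degenerate. For example, $BG$ is semisimple exactly when the Lie algebra of $G$ is.

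\begin{theorem}[Theorems \ref{thm:alg}, \ref{thm:sympl} and \ref{thm:terminal}]\label{thm:A}
The stack $\cL$ is a derived Artin stack, locally of finite presentation, and the Killing form makes it $2$-shifted symplectic. It is the final object among semisimple stacks and \'etale maps. For a smooth projective variety $Y$, the stack $\Map(Y,\cL)$ is again Artin, and it is $(2-d)$-shifted symplectic if $Y$ is Calabi--Yau of dimension $d$.
\end{theorem}

\paragraph{Classification.}
The points of $\cL$ are graded Lie algebras. An ordinary simple Lie algebra $\fg$ gives an open substack $B\Aut(\fg)\subset\cL$. Let $\cL_\fg$ be the smallest open substack that contains all simple graded Lie algebras in the closure of this point. It is our stack of generalized principal bundles of type $\fg$.

\begin{theorem}[cf. Theorem \ref{thm:class}]\label{thm:B}
The stack $\cL_\fg$ is covered by \'etale or smooth maps from the following stacks, where one takes every row that applies to $\fg$.
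\begin{center}
\begin{tabular}{c|l}
$\fg$ & Stack \\ \hline
$\fsl_n$ & oriented perfect complexes of rank $n$\\
$\fso_n$ & quadratic complexes of rank $n$\\
$\fsp_n$ & symplectic complexes of rank $n$\\
$\fsl_2$ & Maurer--Cartan schemes of certain gradings of $G(3)$\\
$\fsl_3$ & Maurer--Cartan schemes of certain gradings of $F(4)$\\
exceptional & $B\Aut(\fg)$
\end{tabular}
\end{center}
\end{theorem}

The rows for $G(3)$ and $F(4)$ give singular $\PGL_2$- and $\PGL_3$-bundles which are not isomorphic to any member of the three classical families. We write down one of each in Example \ref{ex:exotic}.

\paragraph{Symplectic stacks and exceptional groups.}
Theorem \ref{thm:B} leaves open that some other definition might work for exceptional groups. To exclude this, we show that every self-dual stack is, \'etale locally, fibered over $\cL$, and that the semisimple part of its tangent Lie algebra is pulled back from there (Theorem \ref{thm:split}). The main consequence is the following.

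\begin{theorem}\label{thm:C}
Let $G$ be a reductive group with Lie algebra $\fg$, let $BG\subset\cX$ be a self-dual enlargement, and let $\cZ$ be the closure of $BG$ with its reduced structure.
\begin{enumerate}
\item Suppose $\fg$ is simple. Let $S$ be a normal variety and $f:S\to\cX$ a map that restricts to a $G$-bundle $P$ on a dense open subset. Then, \'etale locally on $S$, the Lie complex $f^*\ell_{\cX}$ has a direct factor which extends $\ad P$ and is classified by a map to $\cL_\fg$.
\item Let $\fe\subseteq\fg$ be the sum of the exceptional simple ideals. Then $BG\to B\Aut(\fe)$ extends to a map $\cZ\to B\Aut(\fe)$. In particular, for $G=G_2$, $F_4$ or $E_8$ the universal $G$-bundle extends to a genuine $G$-bundle on $\cZ$.
\item If $\fg$ is simple and exceptional, and the graded Lie algebra $H^*(\ell_{\cX,x})$ is indecomposable for all $x\in\cZ$, then $BG$ is a connected component of $\cX$.
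\end{enumerate}
\end{theorem}

Thus, for exceptional $G$, if a family of $G$-bundles on a variety $Y$ has a limit in $\Map(Y,\cX)$, then the adjoint bundles already have a locally free limit. In Corollary \ref{cor:bubble} we apply this to a single instanton shrinking to a point. It has a limit as a complex for $\SL_n$, $\SO_n$, $\Sp_n$ and $\Spin_n$, and it has a limit in no self-dual enlargement for an exceptional group.

Self-duality is the property that makes the obstruction theory of $\Map(Y,\cX)$ symmetric on a Calabi--Yau threefold and quadratic on a fourfold, so it is the natural hypothesis for Donaldson--Thomas theory. It cannot simply be dropped. If $\overline G$ is the wonderful compactification of an adjoint group, then $BG$ is dense and open in $[\overline G/(G\times G)]$ for every type.

\paragraph{Related work.}
G\'omez and Sols \cite{GS} compactify moduli of principal bundles for all reductive groups by letting the adjoint bundle degenerate to a torsion-free sheaf with a bracket. Degenerating the adjoint bundle is our starting point as well, but their Killing form is required to be non-degenerate only on the locally free locus. Generalized $\PGL$-bundles were studied by Lieblich \cite{Li}. For $\OO_n$ and $\Sp_n$, Bu has constructed Donaldson--Thomas invariants and proper moduli spaces from self-dual complexes \cite{Bu1,Bu2}. The associative counterpart of Definition \ref{def:lie} is To\"en's notion of derived Azumaya algebra \cite{To}, and Theorem \ref{thm:lift} is a Lie analogue of Ramzi's lifting theorem for separable algebras \cite{Ra}.

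We rely on the tangent Lie algebra of Kapranov and Hennion \cite{Kap,He}, on Kac's classification of Lie superalgebras with non-degenerate Killing form \cite{Kac}, and on the Duflo--Serganova reductions of $G(3)$ and $F(4)$ \cite{GHSS}.

\subsection{Further Directions}

\paragraph{Isogenies.}
The stack $\cL$ sees only the Lie algebra. Other groups of the same type correspond to covers and finite gerbes, of which Kuhn's spin gerbe is an example. We do not classify these. For instance, we do not decide whether the gerbe $B\SL_3\to B\PGL_3$ extends over all the $F(4)$-points.

\paragraph{Stability.}
We prove no properness results. It would be interesting to know whether the two new families occur in a proper moduli space of $\PGL_2$- or $\PGL_3$-bundles.

\subsection{Sketch of the construction}

\paragraph{Fibers are superalgebras.}
Let $V$ be a perfect complex of rank $n>0$. The derived fiber of the Lie complex $\fsl(V)$ at a point is a graded version of the Lie superalgebra $\fsl(n+r|r)$, for some $r\geq0$. At nearby points a differential is turned on, and $r$ drops. We show that every semisimple Lie complex behaves in this way: locally it is $(\fs\otimes\cO,\ad_\xi)$ for a graded Lie algebra $\fs$ and a section $\xi$ of degree one with $[\xi,\xi]=0$. So $\fg$ has singular bundles exactly when it is the cohomology of a larger simple $\fs$. Kac's list contains no such $\fs$ for exceptional $\fg$.

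\paragraph{Algebraicity.}
A coherent Lie algebra structure involves infinitely many operations, and on a complex of non-zero amplitude they need not vanish for degree reasons. Finite presentation of $\cL$ is therefore not formal. We use that the Casimir homotopy on the Chevalley--Eilenberg complex makes sense in $D(X)$. It shows that the binary bracket controls all higher operations, and Lurie's representability theorem then applies.

\paragraph{Splitting.}
On a self-dual stack, dividing the Killing form by the self-duality gives an endomorphism $c$ of $\ell_{\cX}$. Its generalized eigenspaces are ideals, and those with non-zero eigenvalue are semisimple. On $BG$ the eigenvalues are constants, so they cannot tend to zero at the boundary. This is why the boundary is described by $\cL$.

\subsection{Notation and Conventions}

Gradings are cohomological and test rings are connective commutative dg algebras. An \emph{Artin stack} is a derived stack, locally of finite presentation over $\bC$, which is a union of open substacks that are $n$-Artin for some $n$. An example is $\Perf(Y)$ for $Y$ smooth and projective \cite{TV}. A map is \emph{\'etale} if its cotangent complex vanishes; it need not be representable. A \emph{point} is a $\bC$-point. Formulas written with elements stand for identities between morphisms in the symmetric monoidal category $D(X)$, so Koszul signs are suppressed. The index in $\fsp_n$ is the dimension of the standard representation. An \emph{exceptional} Lie algebra is an ordinary one of type $G_2,F_4,E_6,E_7$ or $E_8$.

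\section{Semisimple Lie complexes}\label{sec:complexes}

In this section $X$ is an arbitrary derived stack. We prove a Whitehead lemma in $D(X)$ and use it to compare semisimple Lie complexes with homotopy coherent Lie algebras.

\subsection{The Casimir homotopy}

For a Lie complex $L$ and $M\in D(X)$, put $C^n(M):=\Hom_{D(X)}(\Lambda^nL,L\otimes M)$ for $n\geq0$. These vector spaces form a complex with differential
\[
(\delta f)(x_0,\ldots,x_n)=\sum_i(-1)^i[x_i,f(\ldots\widehat{x}_i\ldots)]+\sum_{i<j}(-1)^{i+j}f([x_i,x_j],\ldots\widehat{x}_i\ldots\widehat{x}_j\ldots).
\]
The following is the classical argument of \cite{CE}, carried out in $D(X)$.

\begin{lemma}\label{lem:whitehead}
If $L$ is semisimple, then $\ad:L\to\sEnd(L)$ is a split monomorphism, and $C^\bullet(M)$ is exact in all degrees for every $M$.
\end{lemma}

\begin{proof}
The isomorphism $\kappa^\flat$ factors through $\ad$, which gives the first claim. By the Jacobi identity and cyclicity of the trace, $\kappa$ is symmetric and invariant. Write $e_a\otimes e^a:\cO\to L\otimes L$ for the inverse of $\kappa$. It is symmetric, and invariance reads
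\begin{equation}\label{eq:inv}
[x,e_a]\otimes e^a=e_a\otimes[e^a,x].
\end{equation}
Moreover
\[
\kappa([e_a,[e^a,x]],y)=-\kappa([x,e^a],[y,e_a])=\kappa(e^a,[x,[y,e_a]])=\kappa(x,y),
\]
so $[e_a,[e^a,x]]=x$. Define $(hf)(x_1,\ldots,x_{n-1}):=[e_a,f(e^a,x_1,\ldots,x_{n-1})]$. Expanding with the Jacobi identity gives
\begin{align*}
(\delta hf+h\delta f)(x_1,\ldots,x_n)={}&[e_a,[e^a,f(x_1,\ldots,x_n)]]\\
&+\sum_i\Big([[x_i,e_a],f(\ldots e^a\ldots)]-[e_a,f(\ldots[e^a,x_i]\ldots)]\Big),
\end{align*}
where the displayed arguments of $f$ replace $x_i$. The sum vanishes by \eqref{eq:inv}. Hence $\delta h+h\delta=\id$.
\end{proof}

\subsection{Coherent brackets}

\begin{definition}\label{def:L}
Let $\cL(R)$ be the $\infty$-groupoid of dg Lie algebras over $R$, up to quasi-isomorphism, whose image in the derived category is a semisimple Lie complex. For a stack $X$, let $\cL(X)$ be the limit of $\cL(R)$ over all $\Spec R\to X$.
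\end{definition}

We recall the standard description of the space $\Str(V)$ of coherent Lie algebra structures on a perfect complex $V$ on $X$. The complexes $\End_V(n)=\operatorname{RHom}_X(V^{\otimes n},V)$ form a dg operad over $\bC$, well defined up to quasi-isomorphism, and $\Str(V)$ is the derived mapping space of operads $\Map(\operatorname{Lie},\End_V)$ \cite{Re,Ha}. (Both sides are limits over the affine schemes mapping to $X$.) Resolving $\operatorname{Lie}$ by the $L_\infty$-operad identifies this with the Maurer--Cartan space of the complete dg Lie algebra
\[
\fc=\prod_{w\geq1}\fc_w,\qquad \fc_w=\operatorname{RHom}_X(\Lambda^{w+1}V,V)[-w],
\]
see \cite{Ya}. The differential $d$ preserves the weight $w$, and the bracket adds weights. Gauge equivalent Maurer--Cartan elements lie in the same component. By \cite{Be}, for $i\geq 1$ there are natural bijections
\begin{equation}\label{eq:berglund}
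\pi_i(\Str(V),\mu)\simeq H^{1-i}(\fc,d+[\mu,-]).
\end{equation}
The projection $\fc\to\fc_1$ induces the map $\Str(V)\to\Map(\Lambda^2V,V)$ that remembers the binary bracket.

Let $\mu_1\in\fc_1^1$ be a cocycle representing $b\in\Hom_{D(X)}(\Lambda^2V,V)$. Then $b$ satisfies the Jacobi identity if and only if $[\mu_1,\mu_1]$ is exact. In that case $[\mu_1,-]$ induces $\pm\delta$ on the groups $H^j(\fc_w)=C^{w+1}(\cO[j-w])$.

\begin{proposition}\label{prop:str}
Suppose that $(V,b)$ is a semisimple Lie complex. Then exactly one component of $\Str(V)$ lies over $b$. For $\mu$ in this component and $i\geq1$, the map
\[
\pi_i(\Str(V),\mu)\to\pi_i(\Map(\Lambda^2V,V),b)=C^2(\cO[-i])
\]
is injective with image $\ker\delta$.
\end{proposition}

\begin{proof}
Fix $\mu_1$ representing $b$. Lemma \ref{lem:whitehead} has the following consequence.
\begin{itemize}
\item[$(*)$] Let $w\geq2$, and let $z\in\fc_w$ be a cocycle such that $[\mu_1,z]$ is exact. Then $z=[\mu_1,y]+dy'$ for some cocycle $y\in\fc_{w-1}$ and some $y'\in\fc_w$.
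\end{itemize}

\emph{Existence.} Put $F(\mu)=d\mu+\frac12[\mu,\mu]$. By the Jacobi identity there is $\mu_2\in\fc_2^1$ such that $F(\mu_1+\mu_2)$ has weights $\geq3$. Suppose that $\mu=\mu_1+\cdots$ and that $F=F(\mu)$ has weights $\geq w$, where $w\geq3$. The identity $dF+[\mu,F]=0$ shows that $F_w$ is a cocycle and that $[\mu_1,F_w]$ is exact. Write $F_w=[\mu_1,y]+dy'$ by $(*)$. Since $2(w-1)>w$, the element $F(\mu-y-y')$ has weights $\geq w+1$. The corrections leave $\mu_1$ unchanged and their weights tend to infinity. So the process converges to a Maurer--Cartan element over $b$.

\emph{Uniqueness.} Let $\mu,\mu'$ be Maurer--Cartan elements over $b$. After a gauge transformation, both have weight one part $\mu_1$. Suppose they agree in weights $<w$, where $w\geq2$. The Maurer--Cartan equations in weights $w$ and $w+1$ show that $z=\mu'_w-\mu_w$ satisfies the assumption of $(*)$. The gauge transformation $\exp(y+y')$ changes $\mu'$ by $-z$ modulo weights $>w$. The infinite product of these transformations converges and carries $\mu'$ to $\mu$.

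\emph{Homotopy groups.} Filter $(\fc,d+[\mu,-])$ by weight. The first page of the spectral sequence is $H^*(\fc_w)$, $w\geq1$, with differential $\pm\delta$. By $(*)$ the second page is concentrated in weight one, where it equals $\ker\delta$. The filtration is complete and the spectral sequence degenerates, so projection to $\fc_1$ identifies the cohomology with $\ker\delta$. Now apply \eqref{eq:berglund}.
\end{proof}

\begin{theorem}\label{thm:lift}
The fundamental groupoid of $\cL(X)$ is equivalent, via the forgetful functor, to the groupoid of semisimple Lie complexes on $X$. For $i\geq2$, the map
\[
\pi_i(\cL(X),L)\to\pi_i(\Perf(X),L)=H^{1-i}(X,\sEnd(L))
\]
is injective, with image $\ad\big(H^{1-i}(X,L)\big)$.
\end{theorem}

\begin{proof}
The fiber of $\cL(X)\to\Perf(X)$ over $V$ is the union of the components of $\Str(V)$ lying over semisimple brackets. Consider the long exact sequence at $L=(V,b)$. For $i\geq1$, Proposition \ref{prop:str} lets us view the connecting map as
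\[
\pi_{i+1}(\Perf(X),V)=C^1(\cO[-i])\longrightarrow\pi_i\Str(V)\subseteq C^2(\cO[-i]).
\]
It is induced by the orbit map $g\mapsto g\circ b\circ(\Lambda^2g)^{-1}$ on the space of automorphisms of $V$, so it equals $\pm\delta$. By Lemma \ref{lem:whitehead} it maps onto $\pi_i\Str(V)$, and its kernel is $\delta C^0(\cO[-i])=\ad(H^{-i}(X,L))$.

This proves the second claim and shows that $\pi_1(\cL(X),L)\to\Aut_{D(X)}(V)$ is injective. By Proposition \ref{prop:str}, the components of the fiber are the semisimple brackets on $V$. The end of the long exact sequence therefore identifies $\pi_1$ with the stabilizer of $b$, and the components of $\cL(X)$ over $V$ with the orbits of $\Aut_{D(X)}(V)$ on semisimple brackets.
\end{proof}

From now on we speak of the map $X\to\cL$ \emph{classifying} a semisimple Lie complex. In particular, the points of $\cL$ are the finite-dimensional graded Lie algebras with non-degenerate Killing form.

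\section{The stack of semisimple Lie complexes}\label{sec:stack}

We now prove Theorem \ref{thm:A}. Algebraicity follows from Theorem \ref{thm:lift}. The remaining statements come from expressing the tangent map of a classifying map through the Atiyah class.

\subsection{Algebraicity}

We use Lurie's representability theorem \cite[Theorem 7.1.6]{Lu}, see also \cite{Pr}. It states that a space-valued functor $F$ on test rings is a derived Artin $n$-stack, almost of finite presentation, provided that:
\begin{enumerate}[label=(R\arabic*)]
\item $F$ commutes with filtered colimits;
\item $F(R)$ is $n$-truncated for discrete $R$;
\item $F$ takes the following limit diagrams of rings to limits: \'etale hypercovers, fiber products along maps surjective on $H^0$, Postnikov towers, and $R=\lim R/\mathfrak m^k$ for discrete complete local Noetherian $R$;
\item for a finitely generated domain $R$ and $x\in F(R)$, the tangent modules are finitely generated. The $j$-th one is $\pi_i$ of the fiber of $F(R\oplus R[i+j])\to F(R)$ over $x$, for any large $i$.
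\end{enumerate}
Since we ask for (R1) on all test rings, $F$ is then locally of finite presentation.

\begin{theorem}\label{thm:alg}
For a smooth projective variety $Y$, the functor $\Map(Y,\cL):R\mapsto\cL(Y_R)$ is an Artin stack. In particular, $\cL$ is an Artin stack.
\end{theorem}

\begin{proof}
Let $\mathcal V\subset\Perf(Y)$ be an open substack which is an Artin $n$-stack, with $n\geq1$, and let $F\subset\Map(Y,\cL)$ be its preimage. It suffices to treat $F$.

Let $R$ be a filtered colimit of rings $R_\alpha$. Then $D(Y_R)$ is the colimit of the categories $D(Y_{R_\alpha})$. A bracket, the Jacobi identity and an inverse of $\kappa^\flat$ all descend to a finite stage. So the groupoid of semisimple Lie complexes commutes with filtered colimits, as do the groups $H^j(Y_R,L)$. Theorem \ref{thm:lift} now gives (R1). The same theorem embeds $\pi_iF(R)$ into $\pi_i\mathcal V(R)$ for $i\geq2$, which gives (R2).

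Let $R=\lim R_\alpha$ be one of the diagrams in (R3). The Artin stack $\mathcal V$ takes it to a limit, so we may work in the fiber over some $V\in\mathcal V(R)$. Each $\End_V(k)$ is a perfect $R$-module whose formation commutes with base change. Hence $\End_V=\lim\End_{V_\alpha}$ and $\Str(V)=\lim\Str(V_\alpha)$. The support of the cone of $\kappa^\flat$ has closed image in $\Spec R$, and every closed point of $\Spec R$ comes from some $\Spec R_\alpha$. So non-degeneracy can be tested over the $R_\alpha$, and (R3) follows.

Finally, let $M$ be a connective $R$-module and $L\in F(R)$. The map $F(R\oplus M)\to F(R)$ has a section, so Theorem \ref{thm:lift} gives
\begin{equation}\label{eq:tangent}
\pi_i\big(F(R\oplus M)\times_{F(R)}\{L\}\big)\simeq H^{1-i}(Y_R,L\otimes M)\qquad(i\geq2),
\end{equation}
naturally in $M$. The tangent modules are thus $H^{j+1}(Y_R,L)$, which proves (R4).
\end{proof}

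\subsection{Atiyah classes}

Let $\cX$ be an Artin stack and $V\in D(\cX)$. The tangent map of the classifying map $\cX\to\Perf$ is a morphism $\ell_{\cX}\to\sEnd(V)$. We view it as an action $\at_V:\ell_{\cX}\otimes V\to V$, the \emph{Atiyah class}. We use the following standard properties \cite{Kap,He}.
\begin{enumerate}[label=(A\arabic*)]
\item The action commutes with every morphism in $D(\cX)$. It is compatible with shifts and duals, satisfies the Leibniz rule for tensor products, and vanishes on $\cO$.
\item For a map $f:\cX'\to\cX$, the action on $f^*V$ is the pullback of $\at_V$ composed with the tangent map $df:\ell_{\cX'}\to f^*\ell_{\cX}$.
\item If $\cX$ is quasi-compact, then $[a,b]:=\at_{\ell_{\cX}}(a,b)$ makes $\ell_{\cX}$ a Lie complex. For $\cX=BG$ it is the Lie algebra of $G$.
\end{enumerate}
The Killing form of $\at_{\ell_{\cX}}$ is defined for any $\cX$, and we call $\cX$ \emph{semisimple} if it is non-degenerate. This can be checked at points.

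\begin{lemma}\label{lem:theta}
Let $L$ be a semisimple Lie complex on $\cX$. There is a unique morphism $\theta_L:\ell_{\cX}\to L$ with $\at_L(a,x)=[\theta_La,x]$. It respects brackets, and $\theta_{f^*L}=f^*\theta_L\circ df$.
\end{lemma}

\begin{proof}
Applied to the bracket of $L$, property (A1) says that $\at_L\in C^1(\ell_{\cX}^\vee)$ is a cocycle. By Lemma \ref{lem:whitehead} it is the coboundary of a unique element of $C^0(\ell_{\cX}^\vee)=\Hom(\ell_{\cX},L)$, which defines $\theta_L$. Applying (A1) to $\theta_L$ gives $\theta_L[a,b]=\at_L(a,\theta_Lb)=[\theta_La,\theta_Lb]$. The last formula follows from (A2) and uniqueness.
\end{proof}

\begin{theorem}\label{thm:sympl}
Let $L^{u}$ be the universal Lie complex on $\cL$.
\begin{enumerate}
\item The map $\theta_{L^u}:\ell_{\cL}\to L^u$ is an isomorphism. Hence $\cL$ is semisimple, and if $f:\cX\to\cL$ classifies $L$, then $df$ is identified with $\theta_L$.
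\item The Killing form underlies a $2$-shifted symplectic structure on $\cL$. For a projective Calabi--Yau $d$-fold $Y$, the stack $\Map(Y,\cL)$ is $(2-d)$-shifted symplectic.
\end{enumerate}
\end{theorem}

\begin{proof}
Both complexes in i) are perfect, so we may check the claim at a point $\fs$. Take $Y=\Spec\bC$ and $R=\bC$ in \eqref{eq:tangent}. By Theorem \ref{thm:lift}, this identification is induced by the forgetful map to $\Perf$. Thus the Atiyah class $H^*(\ell_{\cL,\fs})\to\End(\fs)$ is injective with image $\ad(\fs)$. It equals $\ad\circ\,\theta_{L^u}$, so $\theta_{L^u}$ is an isomorphism at $\fs$. The rest of i) follows from Lemma \ref{lem:theta}.

By \cite[Theorem 2.12]{PTVV}, the stack $\Perf$ has a closed $2$-form of degree $2$ whose underlying form is a non-zero multiple of the trace pairing. Pull it back along $\cL\to\Perf$. By i), the underlying form of the pullback is a non-zero multiple of $\kappa$, so it is non-degenerate. The last claim follows from Theorem \ref{thm:alg} and the transgression theorem \cite[Theorem 2.5]{PTVV}.
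\end{proof}

\subsection{The universal property}

\begin{theorem}\label{thm:terminal}
An Artin stack $\cX$ admits an \'etale map to $\cL$ if and only if it is semisimple. In that case the space of such maps is contractible, and they classify $\ell_{\cX}$.
\end{theorem}

\begin{proof}
The space of \'etale maps from $\cX$ is the limit of the corresponding spaces for its quasi-compact open substacks. So we may assume that $\cX$ is quasi-compact. Write $\ell=\ell_{\cX}$.

If the map classifying $L$ is \'etale, then $\theta_L:\ell\to L$ is an isomorphism of Lie complexes, so $\cX$ is semisimple. Conversely, if $\cX$ is semisimple, then $\ell$ is classified by a map to $\cL$, and this map is \'etale because $\theta_\ell=\id$. By Theorem \ref{thm:lift}, the \'etale maps therefore form the single component of $\cL(\cX)$ containing $\ell$.

Let $g$ be an automorphism of the Lie complex $\ell$. By (A1) we have $[a,gb]=g[a,b]=[ga,gb]$. So $\ad\circ(\id-g)=0$ and $g=\id$. Thus $\pi_1$ is trivial. By (A1) again, every morphism $\cO\to\ell[j]$ is a cocycle in $C^0(\cO[j])$, and hence vanishes by Lemma \ref{lem:whitehead}. So the higher homotopy groups are trivial as well.
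\end{proof}

\section{Classification}\label{sec:class}

We construct an explicit smooth chart at each point of $\cL$ and identify the classical families. Together with the facts collected in Appendix \ref{app}, this proves Theorem \ref{thm:B}.

\subsection{Maurer--Cartan charts}

Let $\fs$ be a point of $\cL$. For $x\in\fs^1$ with $[x,x]=0$, the \emph{Duflo--Serganova reduction} is the graded Lie algebra $\DS_x\fs:=H^*(\fs,\ad_x)$.

\begin{construction}\label{constr:chart}
Let $A=\Sym\big((\fs^{\geq1}[1])^\vee\big)$ with the Chevalley--Eilenberg differential $d_A$. It has finitely many generators, all of degree $\leq0$. The derived scheme $U_\fs:=\Spec A$ has classical truncation $\{x\in\fs^1\mid[x,x]=0\}$, and it carries a tautological Maurer--Cartan element $\xi\in(\fs^{\geq1}\otimes A)^1$. The dg Lie algebra
\[
L_\fs:=(\fs\otimes A,\ d_A+\ad_\xi)
\]
is a finite semi-free $A$-module, and its Killing form is the $A$-linear extension of that of $\fs$. It defines a map $u_\fs:U_\fs\to\cL$, which sends a point $x$ to $\DS_x\fs$.
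\end{construction}

\begin{proposition}\label{prop:chart}
The map $u_\fs$ is smooth, and its image is the smallest open substack of $\cL$ containing $\fs$. In particular, $\fs$ lies in the closure of a point $\mathfrak t$ if and only if $\mathfrak t\simeq\DS_x\fs$ for some $x$.
\end{proposition}

\begin{proof}
The de Rham differential of $\xi$ identifies $\ell_{U_\fs}$ with the subcomplex $\fs^{\geq1}\otimes A$ of $L_\fs$. The Atiyah class of a semi-free module is represented, up to sign, by the de Rham differential of the matrix of its differential. Here this is $\ad(d_{\mathrm{dR}}\xi)$. So $\theta_{L_\fs}$ is the inclusion of that subcomplex, up to sign. By Theorem \ref{thm:sympl}, the relative tangent complex of $u_\fs$ is the quotient $(\fs/\fs^{\geq1})\otimes A$. It has Tor-amplitude in degrees $\leq0$, which means that $u_\fs$ is smooth.

Its image is therefore open, and it contains $\fs=u_\fs(0)$. The grading gives isomorphisms $\DS_{tx}\fs\simeq\DS_x\fs$ for $t\in\bC^*$. So the preimage of any open substack containing $\fs$ is an open neighborhood of $0$ that is stable under scaling. It is thus all of $U_\fs$.
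\end{proof}

\begin{example}\label{ex:open}
Let $\fg$ be a semisimple Lie algebra in degree zero. Then $U_\fg=\Spec\bC$. The group stack $U_\fg\times_{\cL}U_\fg$ is smooth over $\bC$, and by Theorem \ref{thm:lift} its value on a discrete ring $R$ is the set $\Aut(\fg\otimes R)$. So the image of $u_\fg$ is an open substack $B\Aut(\fg)\subset\cL$.
\end{example}

\begin{corollary}\label{cor:normal}
Let $L$ be a semisimple Lie complex on a scheme $S$ of finite type. Let $s$ be a point of $S$, and let $H^*(L_s)=\bigoplus_i\fs_i$ be the decomposition into simple ideals of Lemma \ref{lem:gradings}. Then on an \'etale neighborhood of $s$ there is an isomorphism of Lie complexes
\[
L\simeq\bigoplus_i(\fs_i\otimes\cO,\ \ad_{\xi_i}),
\]
where $\xi_i$ is a section of $\fs_i^1\otimes\cO$ with $[\xi_i,\xi_i]=0$ and $\xi_i(s)=0$.
\end{corollary}

\begin{proof}
Put $\fs=H^*(L_s)$. Since $u_\fs$ is smooth, the classifying map of $L$ lifts \'etale locally to a map to $U_\fs=\prod_iU_{\fs_i}$ that sends $s$ to $0$.
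\end{proof}

\subsection{The classical families}

Let $\Perf_n$ be the stack of perfect complexes of rank $n$, and let $\Perf_n^{\SL}$ be the fiber of $\det:\Perf_n\to B\bG_m$. Let $\Perf_n^{\OO}$, respectively $\Perf_n^{\Sp}$, be the stack of rank $n$ complexes $V$ with a non-degenerate form $\Sym^2V\to\cO$, respectively $\Lambda^2V\to\cO$. The last two are open in the total spaces of perfect complexes over $\Perf_n$. So all three are Artin stacks.

\begin{proposition}\label{prop:classical}
The stacks $\Perf_n^{\SL}$ for $n\neq0$, $\Perf_n^{\OO}$ for $n\neq2$, and $\Perf_n^{\Sp}$ for $n\neq-2$ are semisimple. Their \'etale maps to $\cL$ send $V$ to $\fsl(V)$, $\fso(V)$ and $\fsp(V)$ respectively.
\end{proposition}

\begin{proof}
The tangent map of $\det$ is the trace \cite{STV}. So in the first case $\ell$ is the fiber of $\tr:\sEnd(V)\to\cO$. In the other two it is the fiber of the map $a\mapsto q(a-,-)+q(-,a-)$ from $\sEnd(V)$ to the complex of symmetric, respectively alternating, forms, where $q$ is the universal form. All three maps are split surjective. Hence $\at_V$ identifies $\ell$ with the direct summand $\fsl(V)$, $\fso(V)$ or $\fsp(V)$ of $\sEnd(V)$. By (A1) the bracket on $\ell$ is the commutator. At each point its Killing form is non-degenerate by \eqref{eq:killing}. Now apply Theorem \ref{thm:terminal}.
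\end{proof}

\begin{remark}\label{rem:table}
The other entries of Kuhn's list differ from these by \'etale maps and a central factor. Let $n>0$. The stack $\Perf_n^{\SL}$ is a $\mu_n$-gerbe over the stack $\Perf_n/B\bG_m$ of twisted complexes, and $\Perf_n$ is \'etale over $(\Perf_n/B\bG_m)\times B\bG_m$. Oriented quadratic complexes form a double cover of $\Perf_n^{\OO}$. The gerbe of spin structures \cite[\S 4.2]{Ku} is compatible with base change. It therefore defines a $\bZ/2$-gerbe on the classical truncation of this double cover, which extends uniquely to the derived stack. In particular, all these stacks are self-dual enlargements, and those with semisimple structure group are \'etale over $\cL$.
\end{remark}

\subsection{Generalized bundles of a given type}

We begin with the two new families.

\begin{example}\label{ex:exotic}
Let $\fs$ be $G(3)$ or $F(4)$. Its even part is $\fsl_2\oplus\mathfrak k$ and its odd part is $\bC^2\otimes W$. Here $(\mathfrak k,W)$ is $G_2$ with its $7$-dimensional representation, respectively $\fso_7$ with its $8$-dimensional spin representation. Grade $\fs$ by the weights of $\fsl_2$. Then $\fs^1=W$, and $x\mapsto[x,x]\in\fs^2=\bC$ is the invariant quadratic form. On its null cone $Q\subset W$, Construction \ref{constr:chart} gives semisimple Lie complexes in degrees $[-2,2]$:
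\begin{align*}
G(3):&\quad \cO\to\cO^{7}\to\cO^{15}\to\cO^{7}\to\cO,\\
F(4):&\quad \cO\to\cO^{8}\to\cO^{22}\to\cO^{8}\to\cO.
\end{align*}
Let $x\in Q$ be non-zero. By Theorem \ref{thm:ds}, $\DS_x\fs$ is $\fsl_2$, respectively $\fsl_3$, so it has no odd part. The first differential is injective at $x$, because the lowering operator of $\fsl_2$ is injective on $\fs^1$. By duality the last one is surjective. So $\DS_x\fs$ lies in degree zero. We obtain bundles of Lie algebras on $Q\setminus\{0\}$ with fiber $\fsl_2$, respectively $\fsl_3$, together with a singular extension over the vertex.
\end{example}

\begin{definition}
For a simple Lie algebra $\fg$, let $\cL_\fg$ be the smallest open substack of $\cL$ containing every simple graded Lie algebra in the closure of the point $\fg$.
\end{definition}

By Proposition \ref{prop:chart} it exists, and it is the union of the images of the $u_\fs$, where $\fs$ is simple and $\DS_x\fs\simeq\fg$ for some $x$.

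\begin{theorem}\label{thm:class}
The stack $\cL_\fg$ is the union of $B\Aut(\fg)$ and the images of the following maps.
\begin{enumerate}
\item The \'etale maps from $\Perf_n^{\SL}$, $\Perf_n^{\OO}$ or $\Perf_n^{\Sp}$, for each $n>0$ such that $\fg$ is isomorphic to $\fsl_n$, $\fso_n$ or $\fsp_n$ respectively.
\item If $\fg=\fsl_2$, respectively $\fsl_3$, the smooth maps $u_\fs$ for those gradings $\fs$ of $G(3)$, respectively $F(4)$, that have a reduction concentrated in degree zero. Such gradings exist.
\end{enumerate}
In particular, $\cL_\fg=B\Aut(\fg)$ if and only if $\fg$ is exceptional.
\end{theorem}

\begin{proof}
Let $\fs$ be simple with $\DS_x\fs\simeq\fg$. We go through the cases of Lemma \ref{lem:gradings}. If $\fs$ is a grading of an exceptional Lie algebra, then $x=0$ and $\fs=\fg$. If it is a grading of $G(3)$ or $F(4)$, then $x\neq0$, and Theorem \ref{thm:ds} puts us in case ii). Conversely, the images in ii) lie in $\cL_\fg$, and Example \ref{ex:exotic} shows that they occur.

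Suppose that $\fs$ is $\fsl(V)$, $\fso(V)$ or $\fsp(V)$. By Lemma \ref{lem:red}, $\fg$ is the algebra of the same kind for $H=H^*(V,x)$. It acts irreducibly on $H$ by operators of degree zero, so $H$ lies in a single degree. This degree is zero if $V$ carries a form, and otherwise we may shift $V$ to make it zero. Then $V$ has rank $n=\dim H$, and $\fs$ lies in the image of a map in i). That image is open, so it contains the image of $u_\fs$.

It remains to show that the images in i) lie in $\cL_\fg$. Let $V$ be a graded vector space of rank $n$ with Poincar\'e polynomial $p(t)$, so that $p(-1)=n$. In the linear case write $p(t)-n=(1+t)f(t)$. If $V$ carries a form, then $p(t)=p(t^{-1})$, and we can write
\[
p(t)-n=(1+t)f(t)+(1+t^{-1})f(t^{-1})
\]
by taking $(1+t)f(t)=\sum_{i>0}\dim V^i\,(t^i-(-1)^i)$. In either case let $f=f_+-f_-$, where $f_\pm$ have non-negative coefficients, and choose acyclic complexes $K_\pm$ with Poincar\'e polynomials $(1+t)f_\pm$. If $V$ carries a form, replace $K_\pm$ by $K_\pm\oplus K_\pm^\vee$ with its hyperbolic form.

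Non-degenerate graded forms of a given symmetry are determined by their graded dimension. So, forgetting differentials, we have $V':=V\oplus K_-\simeq\bC^n\oplus K_+$, compatibly with the forms. Thus $V'$ has one differential with cohomology $\bC^n$ and another with cohomology $V$. The graded Lie algebra $\fs'$ attached to $V'$ is simple and has $\fg$ as a reduction. The one attached to $V$ is also a reduction of $\fs'$, so it lies in $\cL_\fg$.
\end{proof}

\section{Application to symplectic stacks}\label{sec:app}

We now drop the assumption of semisimplicity. Throughout this section, $\cX$ is a self-dual stack with a chosen isomorphism $\varphi:\ell_{\cX}\to\ell_{\cX}^\vee$. We do not need $\varphi$ to be symmetric or closed. The \emph{Killing operator} is
\[
c:=\varphi^{-1}\circ\kappa^\flat:\ell_{\cX}\to\ell_{\cX}.
\]

\subsection{Splitting off the semisimple part}

\begin{theorem}\label{thm:split}
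Let $x$ be a point of $\cX$ and let $\Lambda\subset\bC^*$ be a finite set. There exist a representable \'etale map $(\cX',x')\to(\cX,x)$, a map $\pi:\cX'\to\cL$, and a $c$-stable decomposition of Lie complexes
\[
\ell_{\cX'}=L\oplus N,\qquad L\simeq\pi^*L^u,
\]
such that:
\begin{enumerate}
\item the tangent map $d\pi$ is the projection onto $L$;
\item $c$ is invertible on $L$ and nilpotent on $H^*(N_{x'})$;
\item $c-\lambda$ is invertible on $N$ for every $\lambda\in\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\cX$ is quasi-compact. Let $p:\cX\times\bA^1\to\cX$ be the projection, let $t$ be the coordinate, and let $K$ be the cone of $t-c$ on $p^*\ell_{\cX}$. Then $K$ is perfect and $p_*K\simeq\ell_{\cX}$, with $t$ acting as $c$. Let $\Sigma$ be the support of $K$, with its reduced structure. Its fiber over a point $y$ is the set of eigenvalues of $c$ on $H^*(\ell_{\cX,y})$. The endomorphisms of a perfect complex on a Noetherian affine scheme form a finite module, so $c$ satisfies a monic polynomial on each affine chart of the classical truncation of $\cX$. Hence $\Sigma$ is finite over this truncation.

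Consider the functor on $\cX$-schemes $T$ that parametrizes decompositions $\Sigma_T=\Sigma'\sqcup\Sigma''$ into open and closed subsets. It is the pushforward of the constant \'etale sheaf $\bZ/2$ along a finite map. This sheaf is constructible and commutes with base change, so it is represented by a relative algebraic space, \'etale over $\cX$. Since $\Sigma$ is finite, the conditions that $\Sigma'$ avoids $t=0$ and that $\Sigma''$ avoids $t\in\Lambda$ are open. They hold at the point $x'$ over $x$ for which $\Sigma'$ is the set of non-zero eigenvalues. Let $\cX'$ be a quasi-compact open neighborhood of $x'$ on which they hold.

Over $\cX'$ the complex $K$ is the direct sum of its parts supported on $\Sigma'$ and $\Sigma''$. Pushing forward gives a $c$-stable decomposition $\ell_{\cX'}=L\oplus N$ satisfying ii) and iii). Let $e$ be the projector onto $L$. By (A1) and antisymmetry,
\[
e[a,b]=[a,eb]=[ea,b].
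\]
So $L$ and $N$ are commuting ideals, and $\kappa$ is the orthogonal sum of their Killing forms. At every point $y$, the map $\kappa^\flat=\varphi\circ c$ is injective on the finite-dimensional space $H^*(L_y)$. Hence $L$ is semisimple.

Let $\pi$ be its classifying map, which exists by Theorem \ref{thm:lift}. By (A1) we have $\at_L(a,b)=[a,b]=[ea,b]$. So $\theta_L=e$, and i) follows from Theorem \ref{thm:sympl}.
\end{proof}

\subsection{The boundary of $BG$}

Let $BG\subset\cX$ be a self-dual enlargement. For a map $f:S\to\cX$ from a scheme, write $j:S^\circ\to S$ for the inclusion of $f^{-1}(BG)$, and $P$ for the resulting $G$-bundle on $S^\circ$. Then $j^*f^*\ell_{\cX}=\ad P$.

\begin{proposition}\label{prop:local}
Let $S$ be of finite type and let $s$ be a point of $S$. On an \'etale neighborhood of $s$ there is a decomposition of Lie complexes
\begin{equation}\label{eq:local}
f^*\ell_{\cX}=N\oplus\bigoplus_iL_i,\qquad L_i=(\fs_i\otimes\cO,\ \ad_{\xi_i}),
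\end{equation}
where the $\fs_i$ are simple points of $\cL$ and $\xi_i(s)=0$. Over $S^\circ$, the summand $N$ is the center of $\ad P$ and $\bigoplus_iL_i$ is its derived subalgebra.
\end{proposition}

\begin{proof}
On $BG$ the Killing operator is a $G$-equivariant endomorphism of $\fg=\mathfrak z\oplus[\fg,\fg]$ whose kernel is the center $\mathfrak z$. It preserves $[\fg,\fg]$, which is the sum of the non-trivial isotypic components under the identity component of $G$. Let $\Lambda\subset\bC^*$ be its set of eigenvalues on $[\fg,\fg]$.

Apply Theorem \ref{thm:split} to $x=f(s)$ and this set $\Lambda$. Over $BG$, properties ii) and iii) force $L$ and $N$ to be the bundles associated to $[\fg,\fg]$ and $\mathfrak z$. \'Etale locally, $f$ lifts to a map to $\cX'$ sending $s$ to $x'$. Now apply Corollary \ref{cor:normal} to the pullback of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
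i) Pass to a connected \'etale neighborhood on which \eqref{eq:local} holds. It is normal, hence irreducible, so $S^\circ$ is non-empty and connected. Over $S^\circ$, each $L_i$ is a direct summand of $\ad P$ and therefore a vector bundle of constant rank. Since $\fg$ is simple, exactly one of them is non-zero there, say $L_1$, and it equals $\ad P$. For a point $y$ of $S^\circ$ we get $\DS_{\xi_1(y)}\fs_1\simeq\fg$. The classifying map of $L_1$ factors through $u_{\fs_1}$, so it lands in $\cL_\fg$.

ii) Call $f:S\to\cX$ \emph{admissible} if $S$ is a reduced scheme of finite type and $S^\circ$ is dense. Let $\fe_P$ be the direct factor of $\ad P$ associated to $\fe$. For admissible $f$, define
\[
E_f:=\operatorname{Im}\big(\mathcal H^0(f^*\ell_{\cX})\to j_*\ad P\to j_*\fe_P\big).
\]
The formation of $E_f$ commutes with \'etale base change, so we can compute it from \eqref{eq:local}.

Let $I$ be the set of indices for which $\fs_i$ is a grading of an exceptional Lie algebra. For $i\in I$ we have $\fs_i^1=0$, so $L_i=\fs_i\otimes\cO$ has zero differential. It lies in degree zero, because it does so over the non-empty set $S^\circ$. For $i\notin I$, Lemma \ref{lem:red} shows that the fibers of $L_i$ over $S^\circ$ have no exceptional ideal. Thus, at every point of $S^\circ$, the sum $L_I=\bigoplus_{i\in I}L_i$ is the exceptional part of $\ad P$, and the other summands of \eqref{eq:local} map to zero in $\fe_P$. Since $S$ is reduced, the same holds for the bundles on $S^\circ$, and $L_I\to j_*j^*L_I$ is injective. We conclude that
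\begin{equation}\label{eq:E}
E_f=L_I\simeq\fe\otimes\cO
\end{equation}
on this neighborhood. So $E_f$ is an \'etale locally trivial bundle of Lie algebras on $S$ that extends $\fe_P$.

Suppose that $g:S'\to S$ is a map such that $fg$ is also admissible. The pullback of \eqref{eq:local} computes $E_{fg}$ in the same way, so $g^*E_f=E_{fg}$ as subsheaves of $j'_*\fe_{g^*P}$. Every smooth map from a scheme of finite type to $\cZ$ is admissible. Hence the bundles $E_f$ descend to $\cZ$, where they define the required map to $B\Aut(\fe)$. For $G=G_2$, $F_4$ or $E_8$ we have $\Aut(\fe)=G$.

iii) Let $x$ be a point of $\cZ$. Applying \eqref{eq:E} to a smooth chart of $\cZ$ shows that $\fg$ is a direct factor of $H^*(\ell_{\cX,x})$. By assumption they are equal. The relative tangent complex of $x:\Spec\bC\to\cX$ is then $\fg$ in degree zero. So this map is smooth and its image is open. As $x$ lies in the closure of $BG$, it lies in $BG$. Thus $BG$ is both open and closed.
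\end{proof}

\subsection{A shrinking instanton}

Let $\omega$ be a symplectic form on $\bC^4$. On $\bA^3$ with coordinates $x,y,t$, put $v=(x,y,t,0)$, and consider the symplectic complex
\[
\mathbb E=\big[\cO\xrightarrow{\ v\ }\cO^4\xrightarrow{\omega(v,-)}\cO\big]
\]
in degrees $[-1,1]$. On $U=\bA^3\setminus\{0\}$ it is an $\SL_2$-bundle $E$. This is the ADHM monad of an instanton of charge one on the $(x,y)$-plane, which shrinks to the origin as $t\to0$. For a simple group $G$, let $P_G:U\to BG$ be the bundle induced from $E$ by the homomorphism $\SL_2\to G$ of a long root.

\begin{corollary}\label{cor:bubble}
If $G$ is $\SL_n$ or $\Sp_n$ with $n\geq2$, or $\SO_n$ or $\Spin_n$ with $n\geq5$, then $P_G$ extends to a map from $\bA^3$ to a self-dual enlargement of $BG$. If $G$ is exceptional, there is no self-dual enlargement for which it does.
\end{corollary}

\begin{proof}
For $\SL_n$ and $\Sp_n$ take the complex $\mathbb E\oplus\cO^{n-2}$. For $\SO_n$ take the quadratic complex $(\mathbb E\otimes\bC^2)\oplus\cO^{n-4}$. Orientations extend from $U$ by Hartogs' theorem. A spin structure on the last complex exists because $H^2(\bA^3,\bZ/2)=0$, and it restricts to the given one because $H^1(U,\bZ/2)=0$. The relevant stacks are self-dual by Proposition \ref{prop:classical} and Remark \ref{rem:table}.

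Now let $G$ be exceptional and suppose that $P_G$ extends to $\bA^3\to\cX$. This map factors through $\cZ$. By Theorem \ref{thm:C} ii), the bundle $\ad P_G$ then extends to a vector bundle on $\bA^3$. Such a bundle has depth three at the origin, so $H^1(U,\ad P_G)=0$.

On the other hand, some root pairs to $1$ with the coroot of the chosen long root, and no root pairs to more than $2$ with it. So $\fg$ contains the standard representation of $\SL_2$, and $E$ is a direct summand of $\ad P_G$. In the hypercohomology spectral sequence of $\mathbb E|_U$, the term in position $(1,0)$ on the second page is the cokernel of $\omega(v,-)$ on global sections, which is $\bC[x,y,t]/(x,y,t)$. No further differential enters or leaves this term, because $H^1(U,\cO)=0$ and $\mathbb E$ lies in degrees $\geq-1$. Hence $H^1(U,E)\neq0$, a contradiction.
\end{proof}

\appendix

\section{Lie superalgebras with non-degenerate Killing form}\label{app}

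We state the results on Lie superalgebras that are used above and adapt them to $\bZ$-gradings. All algebras are finite-dimensional. A \emph{grading} of a Lie superalgebra is a $\bZ$-grading that reduces to the parity modulo $2$.

\begin{theorem}[{\cite[\S\S 2.3--2.4]{Kac}}]\label{thm:kac}
A Lie superalgebra with non-degenerate Killing form is a direct sum of simple ideals with non-degenerate Killing form. The simple ones are the simple Lie algebras, $\fsl(p|q)$ with $p\neq q$, $\fosp(m|2r)$ with $m-2r\neq2$, $G(3)$ and $F(4)$, where $p,q,m,r\geq1$.
\end{theorem}

\begin{theorem}[Duflo--Serganova, see {\cite[\S 4]{GHSS}}]\label{thm:ds}
Let $x$ be a non-zero odd element of $G(3)$, respectively $F(4)$, with $[x,x]=0$. Then $\ker\ad_x/\operatorname{im}\ad_x$ is isomorphic to $\fsl_2$, respectively $\fsl_3$.
\end{theorem}

Let $V$ be a graded vector space of rank $n=\sum(-1)^i\dim V^i$. For $\fso(V)$ and $\fsp(V)$ we assume that $V$ has a non-degenerate form of degree zero, which is graded symmetric, respectively graded antisymmetric. The supertrace form $\tr_V(ab)$ is non-degenerate on $\fso(V)$ and $\fsp(V)$, and on $\fsl(V)$ if $n\neq0$. The Killing forms are given by the usual formulas
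\begin{equation}\label{eq:killing}
\kappa_{\fsl(V)}=2n\tr_V,\qquad\kappa_{\fso(V)}=(n-2)\tr_V,\qquad\kappa_{\fsp(V)}=(n+2)\tr_V.
\end{equation}

\begin{lemma}\label{lem:gradings}
Every point of $\cL$ is a direct sum of graded ideals that are simple as Lie superalgebras. Each of them is one of the following:
\begin{enumerate}
\item $\fsl(V)$, $\fso(V)$ or $\fsp(V)$, where $V$ is graded of rank $n\neq0$, $n\neq2$ or $n\neq-2$ respectively;
\item a grading of $G(3)$ or $F(4)$;
\item a grading of an exceptional Lie algebra, necessarily in even degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by the degree is a derivation. By Lemma \ref{lem:whitehead} it equals $\ad_h$ for an element $h$ of degree zero. So all ideals are graded. By Theorem \ref{thm:kac}, it remains to treat gradings of a simple algebra $\fs=\fsl(V)$ or $\fosp(V)$, where $V$ is a super vector space. This includes the classical Lie algebras.

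Let $\sigma$ be the parity operator of $V$. Conjugation by $\exp(\pi ih)$ and by $\sigma$ agree on $\fs$, and $\fs$ acts irreducibly on $V$. So $\exp(\pi ih)=a\sigma$ for a scalar $a$. In particular $h$ is diagonalizable. In the linear case we add a scalar to $h$ to arrange $a=1$. The eigenvalues of $h$ then give a grading of $V$ that induces the grading of $\fs$.

In the orthosymplectic case $a=\pm1$, since $\exp(\pi ih)$ and $\sigma$ preserve the form. So $h$ has integer eigenvalues, and the form has degree zero for the resulting grading. If $a=1$, this grading reduces to the parity of $V$, and $\fs=\fso(V)$. If $a=-1$, it reduces to the opposite parity. Reversing the parity turns a graded symmetric form into a graded antisymmetric one, and $\fs=\fsp(V)$.
\end{proof}

\begin{lemma}\label{lem:red}
Let $\fs$ be a simple point of $\cL$, and let $x\in\fs^1$ satisfy $[x,x]=0$. In case i) of Lemma \ref{lem:gradings}, the reduction $\DS_x\fs$ is $\fsl(H)$, $\fso(H)$ or $\fsp(H)$ respectively, where $H=H^*(V,x)$. In cases i) and ii), it has no ideal isomorphic to an exceptional Lie algebra.
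\end{lemma}

\begin{proof}
In case i), the element $x$ is a differential on $V$ compatible with the form. The K\"unneth formula gives $H^*(\End V,\ad_x)=\End H$. This identification respects traces and adjoints, so it respects the direct summands $\fsl$, $\fso$ and $\fsp$. The simple ideals of these algebras are of classical type. Case ii) is clear for $x=0$, and follows from Theorem \ref{thm:ds} otherwise.
\end{proof}

\end{document}
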